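\documentclass[reqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fB}{\mathfrak B}
\newcommand{\sF}{\mathscr F}
\newcommand{\sL}{\mathscr L}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\ppair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\ }

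\title{\Large\bfseries Witten--Reshetikhin--Turaev invariants from a single Lagrangian intersection in a configuration space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anghel expressed the $\mathfrak{sl}_2$ Witten--Reshetikhin--Turaev invariants as state sums of intersection numbers in a configuration space, taken over many pairs of Lagrangians and many specialisations of a local system. We remove both sums. At every level, the invariant of every closed oriented $3$-manifold is, up to normalisation, one twisted intersection number of two embedded Lagrangians, each a product of disjoint arcs in a punctured disc. The local system has rank one and finite monodromy. We prove this for every simple Lie algebra, using a planar diagram which depends on the level only through the number of parallel copies of its arcs. For $SO(3)$ we obtain a model in the unordered configuration space, whose number of points is optimal within a factor of two at prime levels.
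\end{abstract}

\tableofcontents

\section{Introduction}

Following Witten \cite{W}, Reshetikhin and Turaev \cite{RT} constructed invariants of closed oriented $3$-manifolds from quantum groups at roots of unity. One presents the manifold by surgery on a link and colours the link by a linear combination of representations, the Kirby colour. The work of Lawrence \cite{La} and Bigelow \cite{Bi} suggests describing such invariants topologically, by intersections in configuration spaces. Anghel has found many descriptions of this kind for $\mathfrak{sl}_2$ link invariants. Some are state sums \cite{A2,A5}, and some use just two Lagrangians \cite{A3,A4}.

For the Witten--Reshetikhin--Turaev (WRT) invariants, the closest result known to us is the main theorem of \cite{A1}. Suppose that the surgery link has $l$ components and is the closure of a braid with $n$ strands. That theorem writes the $SU(2)$ invariant at $q=e^{\pi i/\cN}$ as a double sum of intersection numbers, in a space of $n(\cN-2)+l+1$ points. One sum runs over $(\cN-1)^n$ pairs of Lagrangians, and the other over up to $(\cN-1)^l$ specialisations of the local system. More recently, Andreev \cite{An} extended the homological representations of De Renzi and Martel \cite{DM} to a TQFT. This uses local systems of higher rank and recovers the non-semisimple Kerler--Lyubashenko theory of $\mathfrak{sl}_2$ at odd roots of unity.

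In this paper we obtain the WRT invariant itself from one pair of Lagrangians and one local system of rank one, for all Lie types and all levels.

\subsection{Homological tools}
A \emph{diagram} (Definition \ref{D:diagram}) is a punctured disc with two families of disjoint arcs, red and green, in which each arc has a type. It comes with:
\begin{itemize}
\item a configuration space $X$ with one point for each red arc, points of the same type being unordered;
\item a rank one local system on $X$ with finite monodromy;
\item two properly embedded contractible Lagrangians $\sF,\sL\subset X$, the products of the red and of the green arcs.
\end{itemize}
In our diagrams the framed braid group acts by moving $n$ identical groups of punctures. A framed braid $\beta$ therefore has a twisted intersection number $\pair{\beta\sF}{\sL}$.

An \emph{$(n,l)$-braid} is a framed braid with $n$ strands whose closure $\hat\beta$ has $l$ components, one through each of the first $l$ positions. Every framed braid is conjugate to such a braid. So every closed oriented $3$-manifold is the surgery $M_\beta$ on the closure of one. We write $\cZ$ for the usual normalising factor, recalled in \eqref{eq:wrt}.

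\subsection{Topological model for $SU(2)$ and $SO(3)$}
Here $q=e^{\pi i/\cN}$, $\{x\}=q^x-q^{-x}$ and $[x]=\{x\}/\{1\}$.

\begin{thm}[Single intersection model for $SU(2)$]\label{T:A}
Let $\cN\geq3$ and $1\leq l\leq n$.
\begin{enumerate}
\item[(a)] There is an explicit diagram with $n(\cN-1)+l$ points, of three types, such that for every $(n,l)$-braid $\beta$,
\[
\tau_\cN(M_\beta)=\frac{\{1\}^{-l}}{\cZ}\,\pair{\beta\sF}{\sL}.
\]
\item[(b)] The same holds with $n(\cN-2)$ points if $\cN$ is odd, and with $n(\cN/2+1)+l$ points if $\cN$ is even. There are then at most four types, and $\{1\}^{-1}$ is replaced respectively by
\[
[2]\qquad\text{and}\qquad \frac1{2\{1\}}\prod_{s=1}^{\cN/2-1}\big([2]-q^{2s}-q^{-2s}\big).
\]
\end{enumerate}
\end{thm}

The normalisation in (a) is that of \cite{A1}. Part (b) uses fewer points than \cite{A1} for every $\cN\neq4$, and about half as many for large even $\cN$. For the $SO(3)$ invariant $\tau'_\cN$ a single type of point suffices.

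\begin{thm}[Unordered model for $SO(3)$]\label{T:B}
Let $\cN\geq5$ be odd.
\begin{enumerate}
\item[(a)] There is an explicit diagram with $n(\cN-3)$ points, all of one type, such that $\tau'_\cN(M_\beta)=[2]^l\pair{\beta\sF}{\sL}/\cZ$ for every $(n,l)$-braid $\beta$.
\item[(b)] Let $\cN$ be prime. Suppose that a diagram with $m$ points of one type computes $\cZ\tau'_\cN$, up to a fixed non-zero factor, for all framings of the $n$-component unlink. Suppose that the framings act by Dehn twists around $n$ disjoint discs, with any lifts to the local system. Then $m\geq n(\cN-3)/2$.
\end{enumerate}
\end{thm}

\subsection{Topological model for simple Lie algebras}
The discs above have $O(n\cN)$ punctures. Our second construction works for every Lie algebra, and its disc does not change with the level.

\begin{thm}[One diagram for all levels]\label{T:C}
Let $\g$ be a simple Lie algebra and $1\leq l\leq n$. There is a disc with $O(n)$ punctures and $O(n)$ red and green arcs, depending only on $\g,n,l$, with the following property. For each level $k\geq1$, one can replace every arc by $O(k)$ parallel copies, give these types from a fixed finite set, and choose the local system, so that for every $(n,l)$-braid $\beta$,
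\[
\tau_{\g,k}(M_\beta)=\frac{A^{-n}A'^{-l}}{\cZ}\,\pair{\beta\sF}{\sL}.
\]
The non-zero constants $A,A'$ depend only on $\g$ and $k$. The implied constants depend only on $\g$.
\end{thm}

\subsection{Structure of the models}
The sum over colours disappears because some configuration points act as movable punctures. Such a point either travels with a strand and changes its colour, or stays away from the braid. For $SU(2)$ we factor the Kirby colour into polynomials of degree at most two and realise each factor by a few arcs. In general we expand it in baby Verma modules, whose traces have a description independent of the highest weight.

Several ingredients come from earlier work. Diagrams made of arcs and ovals are due to Anghel \cite{A2,A4}, and our probes of order two are versions of the circles which produce the quantum integers in \cite{A1}. The identification of homological and quantum braid actions (Proposition \ref{P:box}) is known in various forms \cite{FW,M,BM}; we prove the form that we need. Our bundles labelled by a top word play the role of Hopf algebra integrals in \cite{Ku,LN}, and of the inserted fundamental classes in \cite{An}. The factorisation of the $SU(2)$ Kirby colour expresses its familiar vanishing property \cite{Li}. Theorem \ref{T:A}(b) uses the symmetry principle of Kirby and Melvin \cite{KM}.

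\subsection{Questions}
Unlike \cite{A1}, our $SU(2)$ models use several types of points. We do not know whether one type is enough at every level, or whether the factor of two in Theorem \ref{T:B} can be removed. A single pair of Lagrangians is the input that Floer theory requires, but we do not construct a categorification.

\subsection*{Structure of the paper}
Section \ref{S:2} collects the algebra, and Section \ref{S:3} defines the intersection pairing. Section \ref{S:4} turns diagrams of arcs and ovals into quantum traces. The models are constructed in Sections \ref{S:5} and \ref{S:6}, and the lower bound is proved in Section \ref{S:7}.

\section{Notations}\label{S:2}

\subsection{WRT invariants}
Let $\g$ have roots $R$, positive roots $R_+$, simple roots $\alpha_i$ $(i\in I)$, weight lattice $P$ and Weyl vector $\rho$. Short roots have $(\alpha,\alpha)=2$ and long roots have $(\alpha,\alpha)=2D$. For a level $k\geq1$ put
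\[
r=D(k+h^\vee),\qquad q^x=e^{\pi ix/r},\qquad r_\alpha=\frac{2r}{(\alpha,\alpha)},\qquad r_i=r_{\alpha_i},
\]
\[
\Pi=\{\lambda\in P:(\lambda+\rho,\alpha)<r\text{ for all }\alpha\in R\},\qquad
d(\lambda)=\prod_{\alpha\in R_+}\frac{\{(\lambda+\rho,\alpha)\}}{\{(\rho,\alpha)\}}.
\]
The Kirby colour is $\Omega=\sum d(\lambda)V_\lambda$. The sum is over the dominant $\lambda\in\Pi$, and $V_\lambda$ is the Weyl module. Let $J_\Omega$ be the framed link invariant with all components coloured by $\Omega$. Then \cite{RT,BK}
\begin{equation}\label{eq:wrt}
\tau_{\g,k}(M_\beta)=J_\Omega(\hat\beta)/\cZ,\qquad \cZ=|\Delta_+|^{b}\Delta_+^{b_+}\Delta_-^{b_-}.
\end{equation}
Here $\Delta_\pm$ is the value of $J_\Omega$ on the $\pm1$-framed unknot, and $b_+,b_-,b$ count the positive, negative and zero eigenvalues of the linking matrix.

For $\mathfrak{sl}_2$ we have $r=\cN$, and we identify $P$ with $\Z$, so that $\dim V_j=j+1$. For odd $\cN$, the invariant $\tau'_\cN$ is defined by \eqref{eq:wrt} with $\Omega$ replaced throughout by its part $\Omega'$ with $j$ even.

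\subsection{Words}
For words $w=i_1\cdots i_M$ and $u$ in the alphabet $I$, put
\[
(w,u)=\sum_\pi\ \prod_{p<p',\ \pi(p)>\pi(p')}q^{(\alpha_{i_p},\alpha_{i_{p'}})},
\]
where $\pi$ runs over the letter-preserving bijections from $w$ to $u$. Define $\overline{(w,u)}$ in the same way with $q^{-1}$. Let $|w|=\sum_p\alpha_{i_p}$ and $\|w\|=\sum_{p<p'}(\alpha_{i_p},\alpha_{i_{p'}})$; the latter depends only on $|w|$. Reversing $u$ gives $\overline{(w,u)}=q^{-\|w\|}(w,u^{\rm rev})$. So the two forms have the same radical in the free algebra on the symbols $F_i$. The quotient by this radical is the Nichols algebra $\fB$. We write $F_w=F_{i_1}\cdots F_{i_M}$.

For a set $S$ of positions, let $w_S$ be the corresponding subword. Let $\psi_S$ be the product of $q^{-(\alpha_{i_p},\alpha_{i_{p'}})}$ over all $p'<p$ with $p'\notin S$ and $p\in S$. Then $\overline{(w,uu')}=\sum_S\psi_S\overline{(w_S,u)}\;\overline{(w_{S^c},u')}$, and hence
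\begin{equation}\label{eq:coideal}
F_w=0\text{ in }\fB\quad\Longrightarrow\quad\sum_S\psi_S\,F_{w_S}\otimes F_{w_{S^c}}=0\text{ in }\fB\otimes\fB .
\end{equation}

\subsection{Modules and traces}
Let $\cC$ be the category of finite-dimensional $P$-graded modules over the small quantum group, with $K_\gamma$ acting by $q^{(\gamma,\mu)}$ in weight $\mu$. We use the coproduct
\[
\Delta E_i=E_i\otimes1+K_{\alpha_i}\otimes E_i,\qquad\Delta F_i=F_i\otimes K_{\alpha_i}^{-1}+1\otimes F_i.
\]
We need the following standard facts; see \cite{Lu,Le,Ru} and \cite[Lemma 2.4]{Ne}. Some of these sources use the opposite coproduct.
\begin{enumerate}
\item[(Q1)] The negative part of the small quantum group is $\fB$, and its character is
$\ch\fB=\prod_{\alpha\in R_+}(1-e^{-r_\alpha\alpha})/(1-e^{-\alpha})$.
\item[(Q2)] The baby Verma module $Z_\lambda=\fB v_\lambda$ is free of rank one over $\fB$, and is universal among highest weight modules. The simple objects of $\cC$ are classified by their highest weights.
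\item[(Q3)] Lusztig's $R$-matrix gives a braiding $c$ on $\cC$, and $c(y\otimes v)=q^{(\wt y,\wt v)}v\otimes y$ whenever all $E_i$ kill $v$. The pivot $K_{2\rho}^{-1}$ gives a twist, which acts on $Z_\lambda$ by $q^{(\lambda,\lambda+2\rho)}$. On Weyl modules these are the usual structures.
\end{enumerate}
For any colours in $\cC$, let $J$ be the trace of $\beta\circ(K_{2\rho}^{-1})^{\otimes n}$, extended multilinearly. On Weyl modules this is the usual invariant of $\hat\beta$.

Let $U$ be the algebra generated by the $E_i$, the $F_i$ and the weight projections. A weight-preserving linear map $G$ of $W\in\cC$ \emph{represents} a combination of modules $\omega=\sum c_YY$ if
\[
\tr_W(Gu)=\sum c_Y\tr_Y(u)\qquad\text{for all }u\in U.
\]
The right side depends only on the class of $\omega$ in the Grothendieck group. By the coproduct, a tensor product of maps represents the tensor product of the combinations.

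\begin{lem}[One insertion per component]\label{L:trace}
Let $G$ represent $\omega$ and vanish on a submodule $W'\subset W$. Let $G'$ be a weight-preserving map which preserves $W'$ and induces the identity of $W/W'$. Then for every $(n,l)$-braid,
\[
\tr\big(\beta\circ(K_{2\rho}^{-1})^{\otimes n}\circ(G^{\otimes l}\otimes G'^{\otimes(n-l)})\big)=J_\omega(\hat\beta).
\]
\end{lem}
\begin{proof}
On the finitely many modules involved, expand the $R$-matrices and twists as sums of pure tensors of elements of $U$. The trace becomes a sum of products with one factor $\tr_W(Gu_1G'u_2\cdots G'u_p)$ for each component, where $u_j\in U$. All these operators preserve $W'$, and $G$ kills it. So this factor can be computed on $W/W'$, and it equals $\tr_W(Gu_1\cdots u_p)=\sum c_Y\tr_Y(u_1\cdots u_p)$. The same expansion computes $J_\omega$.
\end{proof}

\section{Definition of the local system and the intersection pairing}\label{S:3}

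\begin{defn}[Diagram]\label{D:diagram}
A \emph{diagram} consists of a finite set of punctures in a disc in $\C$, and two finite families of oriented embedded arcs between punctures, red and green. Arcs of the same colour are disjoint. Arcs of different colours are transverse and have no common end. Every arc and every puncture has a \emph{type}, and each type $s$ occurs on the same number $m_s$ of red and of green arcs. Finally, we are given a symmetric function $Q$ of two types, whose values are roots of unity.
\end{defn}

Let $X$ be the space of configurations of distinct points in the punctured disc, with $m_s$ unordered points of each type $s$. The area form induces a symplectic form on $X$. The products $\sF$ and $\sL$ of the red and of the green arcs are properly embedded Lagrangians, diffeomorphic to Euclidean space.

A \emph{particle} is a configuration point or a puncture. A puncture is \emph{neutral} if $Q=1$ on all pairs containing it. The ends of our arcs will always be neutral. For two particles $x,y$, let $\theta_{xy}\in\mathbb R/\pi\Z$ be the direction of the line joining them.

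\begin{defn}[Local system]
The local system $\Phi$ has monodromy $-Q(s,s)$ along the counterclockwise exchange of two points of type $s$. It has monodromy $Q(s,t)^2$ along a counterclockwise turn of a point of type $s$ around a particle of another type $t$.
\end{defn}

If $Q=e^{\pi ia}$, the monodromy of a loop is thus $\exp(i\sum a(x,y)\Delta\theta_{xy})$ times the sign of the permutation of the points. A \emph{grading} of a product of arcs is a continuous choice of real lifts of the $\theta_{xy}$ with $Q(x,y)\neq1$. It determines a flat section of $\Phi$. The sign in $\Phi$ cancels the sign which comes from reordering the factors of a product. So, with a fixed overall sign convention, the twisted intersection number is
\begin{equation}\label{eq:pair}
\pair\sF\sL=\sum_{\mathbf x\in\sF\cap\sL}\ \prod_{x\in\mathbf x}\varepsilon_x\prod_{\{x,y\}}Q(x,y)^{(\theta^{\sF}_{xy}-\theta^{\sL}_{xy})/\pi}.
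\end{equation}
Here $\varepsilon_x$ is the local sign in the disc, and the last product is over all pairs of particles. The summand is the \emph{weight} of $\mathbf x$. Only arcs of the same type can share a point of $\mathbf x$.

A braid acts by an isotopy of the disc whose final map permutes the punctures and preserves their types. The grading of $\beta\sF$ is obtained by continuation along the isotopy, also for pairs of punctures.

We write $\doteq$ for equality up to a root of unity which depends neither on the braid nor on the intersection point. Such factors are removed at the end by rescaling the flat section on $\sF$.

\begin{lem}[Gates]\label{L:gate}
Let a short segment, outside the support of the isotopy, cross some parallel red arcs once each and meet no other arc. Let $u_s$ be roots of unity. By adding two punctures we can multiply each weight, up to $\doteq$, by $u_s$ for each of its points of type $s$ which lies on one of these arcs beyond the segment.
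\end{lem}
\begin{proof}
Put punctures $p,p'$ at the ends of the segment. Take $Q(s,p)=Q(s,p')^{-1}$ for the types of points, and $Q=1$ for the other pairs containing $p$ or $p'$. These punctures contribute only through $\theta_{xp}-\theta_{xp'}$. This function has a continuous branch off the segment, which jumps by $\pm2\pi$ across it. Choose $Q(s,p)^{\pm2}=u_s$.
\end{proof}

\section{Quantum traces from arcs and ovals}\label{S:4}

\subsection{Blocks}
For $a<b$, the \emph{oval} $O[a,b]$ is the following red arc. It starts at $b$ and runs to $a$ along the upper semicircle with diameter $[a,b]$, its \emph{right cap}. It follows the lower half of $|z|=a$ to $-a$, then the upper semicircle with diameter $[-b,-a]$ to $-b$, and finally $|z|=b$ down to $-ib$. Ovals with nested or disjoint intervals are disjoint.

The green arc $\Gamma(c)$ is the upper half of $|z|=c$. For $a<c<b$ it crosses $O[a,b]$ twice. We orient it so that the sign is $+1$ on the left and $-1$ on the right.

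All radii lie in $[10,11]$. The braid will act inside the \emph{box} $\{9\leq|z|\leq12,\ |\arg(-z)|\leq\pi/4\}$. Each oval meets the box in an \emph{arch}, which has both feet on the lower side and is oriented from the right foot to the left foot.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
\draw[dashed] (135:1.6)--(135:3.5) arc (135:225:3.5)--(225:1.6) arc (225:135:1.6);
\draw[red,thick] (3,0) arc (0:180:0.5) arc (0:-180:2) arc (0:180:0.5) arc (180:270:3);
\draw[green!50!black,thick] (2.4,0) arc (0:180:2.4);
\draw[red] (1.55,-0.2) .. controls (2,1.3) and (3,1.3) .. (3.45,-0.2);
\draw[green!50!black] (1.55,0.2) .. controls (2,-1.3) and (3,-1.3) .. (3.45,0.2);
\foreach \p in {(3,0),(0,-3),(2.4,0),(-2.4,0)} \draw[fill=white] \p circle (1.6pt);
\fill (-2.75,0) circle (2pt);
\node at (0,2.8) {$\Gamma(c)$};
\node at (0,-1.6) {$O[a,b]$};
\node at (4.5,0) {probe};
\node at (-4.1,0) {box};
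\end{tikzpicture}
\caption{An oval, a green arc and a charged puncture, with a probe around the right cap (not to scale).}
\end{figure}

\begin{defn}[Block]
Fix a word $w=i_1\cdots i_M$ and weights $\lambda_0,\gamma_1,\dots,\gamma_p\in P$. A \emph{block} has \emph{outer ovals} $O[a_j,b_j]$ and \emph{main green arcs} $\Gamma(c_j)$, both of type $i_j$, where
\[
a_1<\dots<a_M<c_1<\dots<c_M<b_M<\dots<b_1.
\]
Between the radii $c_M$ and $b_M$ it contains the following, in this order and in disjoint ranges of radii:
\begin{enumerate}
\item $p$ \emph{switches}, each made of an oval $O[a,b]$ and an arc $\Gamma(c)$ with $a<c<b$, both of one type not in $I$;
\item three punctures $o,o_+,o_-$ on the negative real axis;
\item possibly some \emph{inner blocks}.
\end{enumerate}
The type $i\in I$ has \emph{charge} $-\alpha_i$, the type of the $j$-th switch has charge $\gamma_j$, and $o$ has charge $\lambda_0$. For types with charges $\gamma,\gamma'$ we put $Q=q^{(\gamma,\gamma')}$. If $s$ is a switch type or the type of a puncture $o$, with charge $\gamma$, we put $Q(s,o_\pm)=q^{\pm(\gamma,\gamma+2\rho)/2}$. All other values of $Q$ are $1$.
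\end{defn}

The \emph{core} of a block is a disc under its outer arches which contains $o,o_\pm$ and the left ends of its main green arcs and switches. It excludes the inner blocks. For a set $\Sigma$ of its switches put $\lambda_\Sigma=\lambda_0+\sum_{j\in\Sigma}\gamma_j$. The module of the core is $\bigoplus_\Sigma Z_{\lambda_\Sigma}$, with highest weight vectors $v_\Sigma$. The module of any collection of cores is the tensor product of their modules, read from left to right.

A \emph{cable} is a sequence of blocks in disjoint ranges of radii. Our diagrams have $n$ cables, whose punctures in the box are translates of one another. The first $l$ cables are \emph{marked}; they will differ from the others only outside the box.

A braid generator exchanges two neighbouring cables counterclockwise, translating each core. A framing generator performs a full twist of the cores of one cable, again by translations. It then turns, in each of these cores, a disc containing all punctures except $o_-$ through $2\pi$.

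We grade a product of arcs by requiring all $\theta_{xy}=0$ at a \emph{base configuration} on the real axis. For $\sF$ and $\sL$ we use the points $a$ and the ends $c$. In the box we use the points $-a$ and the ends $-c$. We repeatedly use the following consequence of $x-y=x(1-y/x)$:
\begin{equation}\label{eq:mod}
\text{while }|y|<|x|,\text{ the angle }\theta_{xy}-\arg x\text{ stays in }(-\pi/2,\pi/2).
\end{equation}

\subsection{Homology classes in the box}
Let $W$ be the module of all the cores. Let $\widetilde W$ be the same space with the free algebra in place of $\fB$. A basis vector $\bigotimes_jF_{w_j}v_{\Sigma_j}$ of $\widetilde W$ gives a product of arches. For the $j$-th core, take the arches of the switches in $\Sigma_j$, and nested arches around the core with types $w_j$, the first letter outermost.

This product defines a twisted homology class of a configuration space of the box, relative to the configurations with a point on the lower side. Intersection with a product of green arcs is a linear form on such classes.

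\begin{prop}[Braid action]\label{P:box}\leavevmode
\begin{enumerate}
\item[(a)] Choose green arcs in the box, and let $u_j$ be the word of the chosen main arcs of the $j$-th core, read by increasing radius. Their product pairs with $\bigotimes_jF_{w_j}v_{\Sigma_j}$ to give $\prod_j(w_j,u_j)$ if the chosen switches are those of the $\Sigma_j$, and $0$ otherwise. So it defines a linear form on $W$.
\item[(b)] Adding an arch of type $i$ around several consecutive cores and their arches acts as $F_i$ on their tensor product.
\item[(c)] A framed braid acts on these classes through an automorphism of $\widetilde W$, which induces its quantum action on $W$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) An arch meets only the green arcs which end under it. So the switches must agree, and an intersection point is a collection of letter-preserving bijections from $w_j$ to $u_j$. All signs are $+1$. On the way from the base configuration, one point passes over another exactly when their letters are inverted, and then $\theta^\sF-\theta^\sL=\pi$. For all other pairs the difference is $0$. For a main point and the other particles this follows from \eqref{eq:mod}, since the main green arcs end to the right of all charges in their core.

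(b) Push the new arch down to the lower side between the cores. It becomes a sum of arches, one around each core. To reach one of these, the base point passes counterclockwise over all particles $y$ of the factors to its right. This multiplies the class by $\prod_yQ(i,y)=q^{-(\alpha_i,\mu)}$, where $\mu$ is the total weight of those factors. This is the coproduct of $F_i$.

(c) The arch of a switch surrounds only a neutral puncture. It is therefore homologous to a small circle around that puncture, and we may regard it as part of the core.

Consider the exchange of two neighbouring cores, and a vector $y\otimes v$ with $v=v_\Sigma$. The right core has no arches and passes above the left one. Each pair of particles, one from each side, turns by $\pi$, and the contributions of $o_+$ and $o_-$ cancel. So $y\otimes v$ goes to $q^{(\wt y,\wt v)}v\otimes y$. The exchange is supported inside any arch around both cores. By (b) it therefore acts by
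\[
F_w(y\otimes v)\longmapsto q^{(\wt y,\wt v)}F_w(v\otimes y).
\]
As $w$, $v$ and the basis vector $y$ vary, the vectors on each side form a basis of the free tensor product, by triangularity. So the formula defines an isomorphism. By (Q3), and since $c$ commutes with the $F_i$, it induces $c$.

The turn inside a core contributes $Q^2$ for each pair of particles in the turning disc. If these have charges $\gamma_x$ with sum $\lambda_\Sigma$, the result is
\[
q^{\sum_{x\neq y}(\gamma_x,\gamma_y)+\sum_x(\gamma_x,\gamma_x+2\rho)}=q^{(\lambda_\Sigma,\lambda_\Sigma+2\rho)}.
\]
This is the twist of $Z_{\lambda_\Sigma}$. The hexagon and balancing identities now give the action on cables.
\end{proof}

\subsection{Intersection model}
Let $S$ be a set of ovals and $T$ a set of green arcs. Write $\sF_S,\sL_T$ for the products of their parts in the box. Write $\sF^S,\sL^T$ for the products of the right-hand parts of the remaining arcs. Put
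\[
\phi(S)=\prod_{x\in S}\ \prod_{|y|<|x|}Q(x,y)^{-1},
\]
where $y$ runs over the particles of the base configuration of $\sF$. Define $\phi(T)$ in the same way from $\sL$. The \emph{operator} of a block is the endomorphism of its module
\begin{equation}\label{eq:G}
G=\sum_{S,T}\phi(S)\,\phi(T)\,\pair{\sF^S}{\sL^T}\ \pair{\,\cdot\,}{\sL_T}\,\sF_S ,
\end{equation}
computed as if the block, with its inner blocks, were alone in the disc.

\begin{prop}[Trace formula]\label{P:trace}
After adding suitable gates,
\[
\pair{\beta\sF}{\sL}\doteq\tr\Big(\beta\circ(K_{2\rho}^{-1})^{\otimes n}\circ\bigotimes G\Big),
\]
where the tensor product is over the outermost blocks. By changing the gates we can multiply the terms of \eqref{eq:G} by a prescribed root of unity for each oval in $S$. Parallel ovals can share a gate if this factor depends only on their type.
\end{prop}
\begin{proof}
Every coordinate of an intersection point lies in the box or on a right cap. Let $S,T$ be the sets of arcs whose points lie in the box. To compute the gradings, first move the points of $S$ from $a$ to $-a$, and those of $T$ from $c$ to $-c$. Consider a pair with $|y|<|x|$. By \eqref{eq:mod}, $\theta_{xy}$ is unchanged if $x$ does not move. If $x$ moves, it changes by $-\pi$ on $\sF$ and by $+\pi$ on $\sL$. This contributes $\phi(S)\phi(T)$.

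After these moves the imaginary axis separates the left particles from the right ones, so mixed pairs contribute nothing more. Hence
\[
\pair{\beta\sF}{\sL}=\sum_{S,T}\phi(S)\phi(T)\,\pair{\beta\sF_S}{\sL_T}\,\pair{\sF^S}{\sL^T}.
\]
By \eqref{eq:mod}, the last factor is a product over the outermost blocks. It vanishes unless $S$ and $T$ contain the same number of arcs of each type in each of these blocks. The part of $\phi(S)\phi(T)$ coming from pairs in different blocks is thus a product of roots of unity, one for each oval of $S$, depending only on its block and type.

A gate on the lower semicircle $|z|=a$ of an oval contributes exactly when that oval is in $S$. We use such gates to cancel the product just found. We also use them to insert $K_{2\rho}^{-1}$, which is a product of the same kind up to a constant. Proposition \ref{P:box} turns the sum into the stated trace.
\end{proof}

\subsection{Bundles labelled by a top word}
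Let $I'=I$ or $I'=\{i\}$. A \emph{top word} for $I'$ is a longest word $w$ in the letters $I'$ with $F_w\neq0$. For $I'=\{i\}$ it is $i^{r_i-1}$. By (Q1), $F_w$ spans its weight space in $\fB$, so $A_w:=\overline{(w,w)}\neq0$.

\begin{prop}[Top words give projections]\label{P:top}
Consider a block whose word $w$, of length $M$, is a top word for $I'$. Fix a set $\Sigma$ of its switches and a set $S_1$ of ovals of its inner blocks. Let $G_{\Sigma,S_1}$ be the part of \eqref{eq:G} in which $S$ consists of $\Sigma$, $S_1$ and any outer ovals. Let $G^{\rm in}_{S_1}$ be the corresponding part of the tensor product of the inner operators. For every word $u$ in $I'$ and every $y$ in the module of the inner blocks,
\[
G_{\Sigma,S_1}F_u(y\otimes v_{\Sigma'})=\pm\,\delta_{\Sigma,\Sigma'}\,A_w\,\zeta\,q^{(2\rho,|u|)}\,F_u(G^{\rm in}_{S_1}y\otimes v_\Sigma).
\]
The sign is constant, and $\zeta$ is a product of roots of unity, one for each oval of $\Sigma\cup S_1$, which gates can cancel.
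\end{prop}
\begin{proof}
Reflection in the imaginary axis gives parts (a) and (b) of Proposition \ref{P:box} for systems of right caps, with $q^{-1}$ in place of $q$ and local signs $-1$. Let $\overline W$ be the resulting space, and let $\overline F_i$ add an outermost cap. The two forms on words have the same radical, so the $\overline F_i$ also define an action of $\fB$. Put
\[
\Xi_w=\sum_S\phi(S)\,\sF_S\otimes\sF^S=\sum\Xi'\otimes\Xi'',\qquad
\ppair\xi\eta=\sum_T\phi(T)\pair\xi{\sL_T}\pair\eta{\sL^T},
\]
where $S$ runs over the sets allowed in the statement. Writing $G$ for $G_{\Sigma,S_1}$, we have $G\xi=\sum\ppair\xi{\Xi''}\,\Xi'$.

\step{Step 1 (One more oval).}
Add an outermost oval of type $i\in I'$, keeping the green arcs. Its base point has the smallest modulus, so
\[
\Xi_{iw}=(F_ik_i\otimes1+k_i\otimes\overline F_i)\,\Xi_w,\qquad k_i\sF_S=\prod_{x\in S}Q(x,i)^{-1}\sF_S.
\]
Here $k_i$ is a constant multiple of $K_{\alpha_i}$. For any outer word $w'$, the factor $\phi(S)$ equals $\psi_Sq^{-\|w'_S\|}$, computed on the outer ovals, times a constant coming from $\Sigma\cup S_1$. Since $F_{iw}=0$, each homogeneous part of \eqref{eq:coideal} vanishes for $w'=iw$. Hence $\Xi_{iw}=0$.

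\step{Step 2 (Sliding an arch).}
By the proof of Proposition \ref{P:trace}, $\ppair\xi\eta$ is the intersection number of the union of $\xi$ and $\eta$ with all the green arcs of the block. Slide an outermost left arch through the upper half-annulus until it becomes an outermost right cap. Its feet move on two circles which miss the green arcs, and it sweeps over no particle. Its base point has the smallest modulus throughout, so by \eqref{eq:mod} the grading is preserved. It arrives with the orientation opposite to that of a right cap. Therefore
\[
\ppair{F_i\xi}{\eta}=-\ppair\xi{\overline F_i\eta}.
\]
Applying $\ppair\xi\cdot$ to the second factor of $\Xi_{iw}=0$ gives $F_ik_iG=k_iGF_i$. Thus
\[
GF_i=q^{(\alpha_i,\alpha_i)}F_iG=q^{(2\rho,\alpha_i)}F_iG .
\]

\step{Step 3 (The empty word).}
It remains to evaluate $G$ on $y\otimes v_{\Sigma'}$. Only sets $T$ without main green arcs contribute. So all $M$ main green arcs are used on the right, where among the red arcs they meet only the $M$ outer ovals. These are then all matched with each other, and they contribute $(-1)^MA_w$.

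By \eqref{eq:mod}, the rest factors over the switches and the inner blocks, as in Proposition \ref{P:trace}. Each switch is in $S$ exactly when it is in $T$, which forces $\Sigma'=\Sigma$. The inner blocks give $G^{\rm in}_{S_1}y$. The remaining parts of $\phi$, and the signs of the switches, give $\pm\zeta$.
\end{proof}

\subsection{Probes}
A \emph{lens} is a disc outside the box, bounded by a new red arc and a new green arc. These cross transversally at its two corners $z_0,z_1$ and end just outside it. Each new arc must avoid the old arcs of its own colour. A \emph{probe of order $N\geq2$} consists of $N-1$ parallel copies of both new arcs. They have a new type $\varpi$, with $Q(\varpi,\varpi)=e^{2\pi i/N}$.

\begin{lem}[Probes]\label{L:probe}
Fix roots of unity $u$ and $u_s$. For an old intersection point $\mathbf x$, let $\chi(\mathbf x)$ be the product of $u$ and of one factor $u_s$ for each point of $\mathbf x$ of type $s$ in the lens. We can add two punctures and extend $Q$ so that the following holds for $0\leq p<N$. The extensions of $\mathbf x$ with $p$ new points near $z_1$ have total weight
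\[
\doteq A_N\,\chi(\mathbf x)^p\cdot(\text{weight of }\mathbf x).
\]
Here $A_N\neq0$ depends only on $N$, and $A_2=1$. One type $\varpi$ can serve for several disjoint lenses with the same $u_s$.
\end{lem}
\begin{proof}
Put $Q(\varpi,\cdot)=1$ on the old punctures. Add a puncture $p_0$ next to $z_0$, with $Q(s,p_0)=Q(s,\varpi)^{1-N}$ for the old types of points and $Q=1$ otherwise. The old arcs and the isotopy avoid a neighbourhood of $z_0$. So when $p=0$, this puncture cancels the contribution of all pairs made of an old point and a new point.

Moving a new point from $z_0$ to $z_1$ on both Lagrangians changes $\theta^\sF-\theta^\sL$ by $\pm2\pi$ for the old points in the lens, and by $0$ for the others. A suitable choice of $Q(s,\varpi)$ thus gives the factors $u_s^p$.

It remains to count the signs and the pairs of new points. For $N=2$ they give $\pm(-1)^p$. For $N\geq3$, the probe is isotopic near its lens to an $\mathfrak{sl}_2$ block with $r=N$, charge $0$ and word $i^{N-1}$. By Proposition \ref{P:top}, their sum is a non-zero constant $A_N$ times the $p$-th power of a root of unity. A second puncture, inside the lens and with $Q\neq1$ only for $\varpi$, changes this root of unity into $u$. Finally, pairs of new particles belonging to disjoint lenses contribute constants.
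\end{proof}

\section{The $SU(2)$ and $SO(3)$ invariants from a single intersection}\label{S:5}

We prove Theorem \ref{T:A} and Theorem \ref{T:B}(a). Here $\g=\mathfrak{sl}_2$ and $r=\cN$.

\step{Step I (Factorisation of the Kirby colour).}
Put $z=V_1$ and $c_s=q^s+q^{-s}$. In the Grothendieck ring $V_j=S_j(z)$, where $S_0=1$, $S_1=z$ and $zS_j=S_{j+1}+S_{j-1}$. Since $[2][j+1]=[j+2]+[j]$, the following sum telescopes:
\[
(z-[2])\sum_{j=0}^{r-2}[j+1]S_j=[r-1]S_{r-1}-[r]S_{r-2}=S_{r-1}=\prod_{s=1}^{r-1}(z-c_s).
\]
As $c_1=[2]=-c_{r-1}$, we obtain
\begin{equation}\label{eq:factor}
\Omega=(z+[2])\prod_{s=2}^{r-2}(z-c_s).
\end{equation}
Since $c_{r-s}=-c_s$, the last product consists of factors $z^2-c_s^2$, together with one factor $z$ if $r$ is even.

\step{Step II (Blocks for the factors).}
We use blocks whose word has one letter. Such a block has one outer oval, and its point lies either in the box or on the right cap. By \eqref{eq:G}, with suitable gates, its operator is $\doteq$ the projection onto the span of the vectors $v_\Sigma$ and $Fv_\Sigma$.

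In the unmarked cables we keep this projection as $G'$. We let $W'$ be the kernel of the map from the module of a cable to the tensor product of the simple quotients of its baby Verma modules. These quotients will be $V_0$ or $V_1$. So $G'$ preserves $W'$ and induces the identity on the quotient. We now describe the blocks of a marked cable.

\emph{The factor $z$.} Take one block with $\lambda_0=1$ and no switch. Its projection represents $V_1$.

\emph{The factor $z+[2]$.} Take one block with $\lambda_0=0$ and one switch of charge $1$. Its module is $Z_0\oplus Z_1$. Let $\epsilon,j\in\{0,1\}$ count the points in the box on the switch and on the outer oval. Surround the two right caps by a lens with its red side above and its green side below. A probe of order two on this lens, together with gates, multiplies $F^jv_\epsilon$ by
\[
q^{-\epsilon}(-q^{-2})^j\,\big(1-q^{2\epsilon-4(1-j)}\big).
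\]
For $(\epsilon,j)=(0,0),(0,1),(1,0),(1,1)$, this equals $q^{-2}\{1\}$ times $[2],0,1,1$ respectively. So the operator kills $Fv_0$ and, up to $\doteq$, represents $\{1\}(z+[2])$.

\emph{The factor $z^2-c_s^2$.} Put $t=q^{2s}$. Take two neighbouring blocks for $z$. Use gates to multiply $Fv$ by $-t$ in the left tensor factor, which has the larger radii, and by $-t^{-1}$ in the right one.

Now prolong the oval of smaller radius beyond its initial point by a tail. The tail stays in the upper right quadrant, between the radii of the two blocks. It crosses the green arc of the other block four times and meets no other arc. The proof of Proposition \ref{P:trace} applies with the two blocks treated as one.

If an intersection point uses the tail, then the other oval and the other green arc have their points in the box. So each of the four crossings adds to the operator a root of unity times the matrix unit
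\[
e:\ v\otimes Fv\longmapsto Fv\otimes v .
\]
A gate on the tail before each crossing lets us choose the four roots of unity freely. We make their sum
\[
x=q+q^{-1}+q^{-1}t+qt^{-1}.
\]
On $V_1\otimes V_1=V_2\oplus V_0$, the resulting operator $G$ is the identity in weights $\pm2$. In weight $0$ it is
\[
G(Fv\otimes v)=-t\,Fv\otimes v,\qquad G(v\otimes Fv)=-t^{-1}v\otimes Fv+x\,Fv\otimes v.
\]
The vector $u_2=q^{-1}Fv\otimes v+v\otimes Fv$ spans the weight zero part of $V_2$. The operator $E$ kills $V_0$, and
\[
Eu_2=[2]\,v\otimes v,\qquad EGu_2=(-q^{-1}t-qt^{-1}+x)\,v\otimes v=[2]\,v\otimes v .
\]
So the diagonal block of $G$ on $V_2$ is the identity. Taking the trace in weight zero, its diagonal entry on $V_0$ is $-t-t^{-1}-1$. Only diagonal blocks contribute to $\tr(Gu)$. Hence $G$ represents $V_2-(1+t+t^{-1})V_0=z^2-c_s^2$.

\step{Step III (The intersection formulas).}
Form a cable from the blocks of all the factors of \eqref{eq:factor}. The marked operator kills $W'$ and represents $\{1\}\Omega$, up to $\doteq$. Proposition \ref{P:trace} and Lemma \ref{L:trace} give
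\[
\pair{\beta\sF}{\sL}\doteq\{1\}^lJ_\Omega(\hat\beta).
\]
Each cable has $r-2$ outer ovals and one switch, and each marked cable has one probe point. This proves Theorem \ref{T:A}(a).

For odd $r$, the last product in \eqref{eq:factor} is an even polynomial. Hence $\Omega'=[2]\prod_{s=2}^{r-2}(z-c_s)$. Its blocks have $r-3$ ovals in total, and no switches or probes. This proves Theorem \ref{T:B}(a).

\step{Step IV (Fewer points).}
The invariant $J$ depends on a polynomial in $z$ only modulo $S_{r-1}$ \cite{KM}, that is, only on its values at $c_1,\dots,c_{r-1}$. The value of $V_{r-2}$ at $c_s$ is $(-1)^{s-1}$, and $\Omega$ vanishes at $c_s$ for $s\geq2$. Comparing values at $c_1$, we can therefore replace $\Omega$ by
\[
[2]\,(1+V_{r-2})\prod_{s=2}^{r-2}(z-c_s)\qquad(r\text{ odd}),
\]
\[
\frac12\prod_{s=1}^{r/2-1}([2]-c_{2s})\cdot(1+V_{r-2})\prod_{\substack{3\leq s\leq r-1\\ s\text{ odd}}}(z-c_s)\qquad(r\text{ even}).
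\]
Apart from $1+V_{r-2}$, the factors group into those of Step II.

Let $\C_r\in\cC$ be the one-dimensional module of weight $r$. The object $V_{r-2}$ is invertible in the fusion category. Both it and $\C_r$ have twist $i^{r-2}$ and double braiding $(-1)^j$ with $V_j$. Both have double braiding $(-1)^r$ with themselves. Their quantum dimensions are $1$ and $-1$. A component with an invertible colour contributes its dimension, times powers of these scalars given by its framing and linking numbers. So we may replace $1+V_{r-2}$ by $1-\C_r$; this is the symmetry principle of \cite{KM}.

The combination $1-\C_r$ is represented by a block with the empty word, $\lambda_0=0$, and one switch of charge $r$. In marked cables the switch has an additional gate of value $-1$. The simple quotients of this block are $V_0$ and $\C_r$, so Lemma \ref{L:trace} applies as before. A cable now has $(r-3)+1$ points for odd $r$. For even $r$ it has $(r/2-1)+2$ points, and one more if it is marked. This proves Theorem \ref{T:A}(b).\qed

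\section{WRT invariants for all simple Lie algebras}\label{S:6}

We prove Theorem \ref{T:C}.

\step{Step I (The Kirby colour in terms of baby Verma modules).}
The set $\Pi$ is stable under the dot action of the Weyl group. The function $d$ is anti-invariant for this action. So Weyl's character formula and (Q1) give
\begin{equation}\label{eq:weyl}
\ch\Omega=\sum_{\lambda\in\Pi}\frac{d(\lambda)\,e^\lambda}{\prod_{\alpha\in R_+}(1-e^{-\alpha})}
=\sum_{\lambda\in\Pi}\ \sum_{\mathbf n\in\Z_{\geq0}^{R_+}}d(\lambda)\,\ch Z_{\lambda[\mathbf n]},
\end{equation}
where $\lambda[\mathbf n]=\lambda-\sum_\alpha n_\alpha r_\alpha\alpha$.

Put $h(\mu)=(\mu,2\rho)\in\Z$ and $H=r|R_+|$. Then $h<H$ on $\Pi$, and $h>-H$ on all weights of $\Omega$. Also $h(r_\alpha\alpha)\geq2r$. Hence the terms of \eqref{eq:weyl} with some $n_\alpha>|R_+|$ have all their weights in the region $h<-H$.

Discard these terms. The finite sum which remains differs from $\Omega$, in the complexified Grothendieck group, by a combination of simple modules whose character is supported in $h<-H$. Every simple module in this combination lies entirely in that region. Indeed, by (Q2), a highest weight on which $h$ is maximal cannot cancel in the character.

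Let $1_H\in U$ project onto the weights with $h\geq-H$. It kills these simple modules and is the identity on the modules in $\Omega$. Therefore, for all $u\in U$,
\begin{equation}\label{eq:trunc}
\sum_{\lambda\in\Pi}\ \sum_{0\leq n_\alpha\leq|R_+|}d(\lambda)\tr_{Z_{\lambda[\mathbf n]}}(1_Hu)=\sum_{\lambda\in\Pi\text{ dominant}}d(\lambda)\tr_{V_\lambda}(u).
\end{equation}

\step{Step II (The cable).}
Choose weights $\gamma$ whose classes generate the cyclic factors of a direct decomposition of $P/\Z R$. Let $e_\gamma$ be their orders. For an integer $M_0$, consider the weights
\begin{equation}\label{eq:param}
\lambda=\sum_\gamma g_\gamma\gamma+\sum_{i\in I}\big(r_i(M_0-m_i)-j_i\big)\alpha_i,
\end{equation}
with $0\leq g_\gamma<e_\gamma$, $0\leq m_i\leq2M_0$ and $0\leq j_i<r_i$. Different parameters give different weights. The set $\Pi+\rho$ lies in $r$ times a fixed bounded polytope, and $r_i\geq r/3$. So we can choose $M_0$ independently of $k$ such that every element of $\Pi$ occurs.

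A \emph{counter} of range $N$ and charge $\gamma$ is a set of $N$ switches of charge $\gamma$, with a type reserved for this counter. Our cable is one block, whose word $w$ is a top word for $I$ and whose charge is $\lambda_0=M_0\sum_ir_i\alpha_i$. It contains:
\begin{itemize}
\item counters for $g_\gamma$, $m_i$ and $n_\alpha$, with ranges $e_\gamma-1$, $2M_0$ and $|R_+|$, and charges $\gamma$, $-r_i\alpha_i$ and $-r_\alpha\alpha$;
\item for each $i\in I$, an inner block with word $i^{r_i-1}$, charge $0$ and no switches.
\end{itemize}
A set $\Sigma$ of switches determines $g_\gamma,m_i,n_\alpha$ as the numbers of its elements in the counters. Put
\[
y_{\mathbf j}=\bigotimes_iF_i^{j_i}v_0,\qquad W_1=\bigoplus_{\Sigma,\mathbf j}\fB\,(y_{\mathbf j}\otimes v_\Sigma).
\]
The sum is direct because, by triangularity, the module $W$ of the cable is free over $\fB$ on the vectors $y\otimes v_\Sigma$, with $y$ running over a basis of the inner module.

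The operator $E_i$ sends $y_{\mathbf j}\otimes v_\Sigma$ to a multiple of the same vector with $j_i$ lowered by one. So $W_1$ is a submodule. It is filtered by $\sum_ij_i$, and the successive quotients are direct sums of the modules $Z_{\lambda[\mathbf n]}$. There is one summand for each $(\Sigma,\mathbf j)$, with $\lambda$ given by \eqref{eq:param}.

Apply Proposition \ref{P:top} to an inner block. With suitable gates, its terms with $j_i$ ovals in the box give $A_{i^{r_i-1}}$ times the projection onto $F_i^{j_i}v_0$, up to $\doteq$. They vanish on the other weight spaces by Proposition \ref{P:box}(a).

Now apply Proposition \ref{P:top} to the whole block, and put $A=A_w\prod_iA_{i^{r_i-1}}$. With suitable gates, $G$ is $\doteq A$ times a projection onto $W_1$. More precisely, consider the terms of \eqref{eq:G} in which $S$ consists of the switches $\Sigma$, of $j_i$ inner ovals of each type $i$, and of outer ovals of total degree $\nu$. They give the projection onto $\fB_\nu(y_{\mathbf j}\otimes v_\Sigma)$, where $\fB_\nu$ is spanned by the $F_u$ with $|u|=\nu$. We leave the unmarked cables in this form.

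\step{Step III (Encoding the coefficients).}
In a marked cable we make three modifications. They multiply the projections just described by scalars.

First, give the switches of a counter of range $N$ the additional gate values $-e^{2\pi is/(N+1)}$, for $1\leq s\leq N$. Since
\[
\prod_{s=1}^N\big(1-e^{2\pi is/(N+1)}y\big)=1+y+\dots+y^N,
\]
the products of these values, summed over the subsets of any given size, equal $1$.

For the other two modifications we use nested lenses, with corners on the positive real axis and red side above. An \emph{inner lens} surrounds the right caps of the switches and of the inner blocks, and its red side passes below the outer caps. An \emph{outer lens} surrounds all the right caps of the cable. The points in an inner lens determine $(g,m,\mathbf n,\mathbf j)$ by affine formulas. Those in an outer lens similarly determine the total weight $\mu=\lambda[\mathbf n]-\nu$. Thus the function $\chi$ of Lemma \ref{L:probe} can be any root of unity times a finite-order character of $\lambda$ for an inner lens, or of $\mu$ for an outer lens.

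The second modification produces the quantum dimension. We have
\[
d(\lambda)\prod_{\alpha\in R_+}\{(\rho,\alpha)\}=q^{(\lambda+\rho,2\rho)}\prod_{\alpha\in R_+}\big(1-q^{-2(\lambda+\rho,\alpha)}\big).
\]
Gates give the monomial, and $|R_+|$ inner probes of order two give the binomials.

The third modification imposes the conditions $\lambda\in\Pi$ and $h(\mu)\geq-H$. These are $|R|+1$ inequalities $\Lambda\geq0$, where $\Lambda$ is one of the integers
\[
r-1-(\lambda+\rho,\alpha)\quad(\alpha\in R),\qquad H+h(\mu).
\]
All weights that occur have norm $O(r)$. So $|\Lambda|\leq H_0$ for some integer $H_0=O(r)$. Put $N=2H_0+1$ and $\eta=e^{2\pi i/N}$.

For each $\Lambda$, add a probe of order $N$ with $\chi=\eta^\Lambda$. Surround its corner $z_1$, together with the nearby ends of its arcs, by a small lens with the red side below and the green side above. On this lens put a probe of order $H_0+1$ with $\chi=\eta^{-p}$, where $p$ is the number of points of the first probe near $z_1$. By Lemma \ref{L:probe}, the two probes multiply the weight by
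\[
A_NA_{H_0+1}\sum_{p=0}^{N-1}\sum_{s=0}^{H_0}\eta^{p(\Lambda-s)}
=\begin{cases}NA_NA_{H_0+1}&\text{if }\Lambda\geq0,\\ 0&\text{if }\Lambda<0,\end{cases}
\]
because $|\Lambda-s|<N$.

\step{Step IV (The intersection formula).}
Put
\[
A'=(NA_NA_{H_0+1})^{|R|+1}\prod_{\alpha\in R_+}\{(\rho,\alpha)\}.
\]
The marked operator acts by a scalar on each $\fB_\nu(y_{\mathbf j}\otimes v_\Sigma)$, so it preserves the filtration of $W_1$. We compute $\tr_{W_1}(Gu)$ on the quotients of this filtration. By Step III it is $\doteq AA'$ times the left side of \eqref{eq:trunc}. So, up to $\doteq$, the marked operator represents $AA'\Omega$ on $W_1$, and the unmarked one is $A$ times the identity there.

All these operators have image in $W_1$, and $\beta$ preserves $W_1^{\otimes n}$. We may therefore take the trace of Proposition \ref{P:trace} on $W_1^{\otimes n}$. Lemma \ref{L:trace}, with $W'=0$, gives
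\[
\pair{\beta\sF}{\sL}\doteq A^nA'^l\,J_\Omega(\hat\beta).
\]

It remains to examine the dependence on $k$. The numbers of switches, inner blocks and probes in a cable depend only on $\g$. All cables use the same types, and each bundle of parallel arcs needs at most one gate. The level affects only $Q$, the word $w$ and the sizes of the bundles. These sizes are $\sum_\alpha(r_\alpha-1)\operatorname{ht}\alpha$, $r_i-1$, $N-1$, $H_0$ and $1$, so they are all $O(k)$.

The ends of a bundle on either side are adjacent neutral punctures. No other arc passes between them, even after applying a braid. We merge them into one puncture, which changes no crossing and no weight. The diagram is now obtained from a fixed one by taking parallel copies. This proves Theorem \ref{T:C}.\qed

\section{A lower bound for the number of points}\label{S:7}

We prove Theorem \ref{T:B}(b). The model of part (a) satisfies its hypothesis. Indeed, the punctures $o_\pm$ have trivial monodromy with the configuration points, and once they are deleted the framing generators are Dehn twists around the cables.

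Let $T_1,\dots,T_n$ be the Dehn twists in the statement. Realise $T_a$ by rotating the circles of an annulus without punctures. Let $X^-\subset X$ consist of the configurations with a point close to an end of a red arc. Then $\sF$ defines a class in $H_m(X,X^-;\Phi)$, and $\sL$ defines a linear form on this space.

Choose $m+1$ of the circles in each annulus. Every configuration misses at least one of them. So $X$ has a finite open cover, invariant under all $T_a$, by sets of configurations which miss one chosen circle in each annulus. Any intersection of these sets splits according to the numbers $j_1,\dots,j_n$ of points inside $n$ such circles, and $\sum_aj_a\leq m$.

On such a piece $T_a$ is homotopic to the identity, by undoing the rotation separately on the two sides of the missing circle. It therefore acts on the relative homology of the piece by a scalar. Up to a constant given by the lift, this scalar is the monodromy of a full turn of everything inside the circle. As all points have the same type, it is a number $\vartheta_a(j_a)$ depending only on $a$ and $j_a$. By the Mayer--Vietoris sequence, every joint generalised eigenvalue of the $T_a$ on $H_m(X,X^-;\Phi)$ has the form
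\[
(\vartheta_1(j_1),\dots,\vartheta_n(j_n)),\qquad j_1+\dots+j_n\leq m .
\]

On the other hand, the unlink with framings $f_1,\dots,f_n$ has
\[
J_{\Omega'}=\prod_{a=1}^n\ \sum_{p=0}^{(\cN-3)/2}[2p+1]^2\,q^{2p(p+1)f_a}.
\]
For prime $\cN$ the $(\cN-1)/2$ numbers $q^{2p(p+1)}$ are distinct, and their coefficients are non-zero. Hence every $n$-tuple of these numbers is a joint eigenvalue. For each $a$, at least one of them differs from all the $\vartheta_a(j)$ with $0\leq j<(\cN-3)/2$. Choosing such a number for every $a$ forces $j_a\geq(\cN-3)/2$ for all $a$. Thus $m\geq n(\cN-3)/2$.\qed

\end{document}
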